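# A Leibniz-rule proof that finite type KLR algebras are affine quasi-hereditary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Brundan, Kleshchev and McNamara on standard modules for Khovanov–Lauda–Rouquier algebras. It covers every finite type, every convex order and every field. The key observation is that the tensor square of the endomorphism ring of a root module carries a twisted derivation, and the Leibniz rule forces that ring to be a polynomial ring in one variable. A dimension count then gives the standard filtrations of projective modules, and all Ext vanishing follows.

## 1. Introduction

### 1.1. The theorem

Fix a field $\Bbbk$ and a finite root system with simple roots $\alpha_i$ $(i\in I)$, positive roots $R^+$ and invariant form $\beta\cdot\gamma$, normalized so that $\alpha_i\cdot\alpha_i\in2\mathbb Z_{>0}$. Let $Q^+=\sum_i\mathbb N\alpha_i$. For $\alpha\in Q^+$ let $H_\alpha$ be the KLR algebra over $\Bbbk$ [KL1, KL2, R]. We use the conventions of [BKM].

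Modules are graded and finitely generated, and Hom and Ext include all degrees. We write $q$ for the upward degree shift, and $cV$ for the direct sum of shifts of $V$ specified by $c\in\mathbb N[q^{\pm1}]$. Graded dimension is $\dim_q$, graded composition multiplicity is $[V:L]$, and a bar denotes $q\mapsto q^{-1}$. Composition factors are named up to shift.

Fix a convex order $\prec$ on $R^+$. The set $\mathrm{KP}(\alpha)$ of *Kostant partitions* consists of the sequences $\lambda=(\lambda_1\succeq\dots\succeq\lambda_l)$ of positive roots with sum $\alpha$. For distinct $\lambda,\mu\in\mathrm{KP}(\alpha)$, write $\lambda\prec\mu$ if $\lambda$ has the smaller part at the first difference from the left and the larger part at the first difference from the right. If $\beta$ occurs $m_\beta$ times in $\lambda$, put
$$
S_\lambda=\prod_\beta S_{m_\beta}\subseteq S_l,\qquad
[\lambda]^!=\prod_\beta[m_\beta]^!_\beta,\qquad
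s_\lambda=\sum_\beta\frac{\beta\cdot\beta}{2}\binom{m_\beta}{2}.
$$
Here $[m]^!_\beta$ is the bar-invariant quantum factorial in $q_\beta=q^{\beta\cdot\beta/2}$.

Let $r_\lambda$ and $r_\lambda^*$ be the PBW and dual PBW basis elements, recalled in §2. For $\beta\in R^+$ there is a unique simple $H_\beta$-module $L(\beta)$ of class $r_\beta^*$. The *proper standard module*
$$
\bar\Delta(\lambda)=q^{s_\lambda}L(\lambda_1)\circ\dots\circ L(\lambda_l)
$$
has a simple head $L(\lambda)$, and these heads are all the simple modules up to shift. These facts are due to McNamara [M1, §3], extending Kleshchev and Ram [KR]. We reprove them in §3.

Let $\bar\nabla(\lambda)=\bar\Delta(\lambda)^\circledast$ be the graded dual, and let $P(\lambda)$ be the projective cover of $L(\lambda)$. As in the introduction of [BKM], the *standard module* $\Delta(\lambda)$ is the largest quotient of $P(\lambda)$ whose composition factors $L(\mu)$ all satisfy $\mu\preceq\lambda$. For $\lambda=(\beta)$ it is the *root module* $\Delta(\beta)$.

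**Theorem.** *Let $\beta\in R^+$, let $H=H_\alpha$, and let $\lambda=(\lambda_1,\dots,\lambda_l)$ and $\mu$ belong to $\mathrm{KP}(\alpha)$.*

**(a)** *$\operatorname{End}\Delta(\beta)$ is a polynomial ring $\Bbbk[z]$ with $\deg z=\beta\cdot\beta$, and there is an exact sequence*
$$0\to q_\beta^2\Delta(\beta)\xrightarrow{\,z\,}\Delta(\beta)\to L(\beta)\to0.$$

**(b)** *$\Delta(\lambda_1)\circ\dots\circ\Delta(\lambda_l)\cong[\lambda]^!\Delta(\lambda)$, and $\Delta(\lambda)$ has class $r_\lambda$.*

**(c)** *$P(\lambda)$ has a finite filtration by shifts of standard modules, in which $\Delta(\mu)$ has graded multiplicity $[\bar\Delta(\mu):L(\lambda)]$.*

**(d)** *If $V$ has no composition factor $L(\nu)$ with $\nu\succ\lambda$, then $\operatorname{Ext}^d_H(\Delta(\lambda),V)=0$ for all $d\ge1$.*

**(e)** *$\operatorname{Ext}^d_H(\Delta(\lambda),\bar\nabla(\mu))$ is $\Bbbk$, in degree zero, if $d=0$ and $\lambda=\mu$. Otherwise it is zero.*

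**(f)** *$\operatorname{End}\Delta(\lambda)\cong\Lambda:=\Bbbk[z_1,\dots,z_l]^{S_\lambda}$, where $\deg z_k=\lambda_k\cdot\lambda_k$. The module $\Delta(\lambda)$ is free of finite rank over $\Lambda$, and $\Delta(\lambda)/\Lambda_{>0}\Delta(\lambda)\cong\bar\Delta(\lambda)$.*

**(g)** *The graded global dimension of $H$ is the height of $\alpha$.*

Parts (d) and (e) are the main theorem of [BKM], Theorem 3.12 there. Parts (c) and (f) say that $H$ is affine quasi-hereditary in the sense of [K2].

### 1.2. Earlier proofs

Kato [Kat] treated types ADE in characteristic zero by geometry. The first proof in general is in [BKM]. It starts from the formulas
$$
\operatorname{Ext}^1(L(\beta),L(\beta))\cong q_\beta^{-2}\Bbbk,\qquad
\operatorname{Ext}^{d}(L(\beta),L(\beta))=0\quad(d\ge2).\tag{1}
$$
These are deduced from finiteness of the global dimension, which is established by type-by-type calculations in [M1, §4] and the appendix of [BKM].

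Kleshchev and Loubert [KLo] obtained the stratification independently from explicit affine cellular bases and a dimension formula. Their key hypothesis is also verified type by type. McNamara [M2] and Kleshchev and Muth [KM] treated symmetric affine types, with restrictions on the characteristic.

The closest uniform proof I know is Murata's [Mu]. It is case-free and applies to all symmetrizable types. It uses determinantial modules, their affinizations, renormalized R-matrices, the Kang–Kashiwara categorification of highest weight modules, and the 2-representation theory of $\mathfrak{sl}_2$.

### 1.3. What is new

The theorem is known, and the contribution is the proof. It uses none of the machinery just listed, no minimal pairs, no induction on height and no case analysis. It has two steps.

1. We deduce (a) from the simplicity of $L(\beta)\circ L(\beta)$, using an elementary lemma on twisted derivations (Lemma 6). To my knowledge this argument is new. The endomorphism $\tau$ of $\Delta(\beta)\circ\Delta(\beta)$, and the use of simplicity to show that a commutator is nonzero, appear in [BKM, §3.2]. There they are used after (a) has been deduced from (1). Here they prove (a).

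2. We deduce (c) by comparing graded dimensions, and then (d) and (e) by dimension shifting. Numerical arguments of this kind occur in [KLo] and [Mu]. The version here needs no prior information about Ext groups over $H$.

These steps occupy §§4–5. Parts (f) and (g), and the formulas (1), follow in §6. Section 3 reproves the finite-dimensional theory that [BKM] imports from [M1], so no result of either paper is assumed. We do not treat the separate results on minimal pairs and explicit resolutions in [BKM, §4], or Murata's extension beyond finite type.

## 2. Background

We use the following standard results.

**Basic structure** [KL1, §§2–3; KL2]. The algebra $H=H_\alpha$ is Noetherian and bounded below, with finite-dimensional graded pieces. Modules have projective covers. Simple modules are finite-dimensional and absolutely simple, and each has a unique self-dual shift. Duality is defined using the anti-automorphism that fixes the generators.

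There are orthogonal idempotents $1_{\mathbf i}$ with sum $1$, indexed by the words $\mathbf i$ in $I$ of weight $\alpha$. For a sequence $\nu=(\nu_1,\dots,\nu_l)$ in $Q^+$ with sum $\alpha$, the algebra $H_\nu=H_{\nu_1}\otimes\dots\otimes H_{\nu_l}$ embeds in $H$. Its identity $1_\nu$ is the sum of the $1_{\mathbf i}$ over all concatenations of words of weights $\nu_1,\dots,\nu_l$. Both $H1_\nu$ and $1_\nu H$ are finitely generated projective over $H_\nu$. Hence induction
$$V_1\circ\dots\circ V_l=H1_\nu\otimes_{H_\nu}(V_1\boxtimes\dots\boxtimes V_l)$$
and its right adjoint $V\mapsto1_\nu V$ are exact and preserve projectives.

**Mackey filtration** [KL1, Proposition 2.18; K1, §2]. The $H_\mu$-module $1_\mu(V_1\circ\dots\circ V_l)$ has a finite filtration, natural in the $H_{\nu_k}$-modules $V_k$. Its sections are indexed by matrices $(\gamma_{jk})$ over $Q^+$ with row sums $\mu_j$ and column sums $\nu_k$. To form a section, restrict each $V_k$ to $(\gamma_{1k},\gamma_{2k},\dots)$, regroup the tensor factors by rows, induce along each row, and shift degrees by
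$$-\sum_{j<j',\ k>k'}\gamma_{jk}\cdot\gamma_{j'k'}.$$
When $\mu=\nu$, the filtration begins with the canonical copy of $V_1\boxtimes\dots\boxtimes V_l$.

**Categorification** [KL1, §3; KL2; KR, Theorem 4.4]. Let $\mathbf f$ be Lusztig's algebra over $\mathbb Q(q)$, with generators $\theta_i$ and bilinear form normalized by $(\theta_i,\theta_i)=(1-q_{\alpha_i}^2)^{-1}$. Put $\mathcal A=\mathbb Z[q^{\pm1}]$. Let $\mathbf f_{\mathcal A}$ be the $\mathcal A$-subalgebra generated by the divided powers of the $\theta_i$, and let $\mathbf f^*_{\mathcal A}$ be the dual lattice. Write $\theta_{\mathbf i}=\theta_{i_1}\cdots\theta_{i_n}$.

There is an isomorphism $V\mapsto[V]$ from the Grothendieck ring of finite-dimensional modules onto $\mathbf f^*_{\mathcal A}$, and
$$
(\theta_{\mathbf i},[V])=\dim_q1_{\mathbf i}V,\qquad
(\theta_{\mathbf i},\theta_{\mathbf j})=\dim_q1_{\mathbf i}H1_{\mathbf j}.\tag{2}
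$$
Checking on monomials gives
$$
(y_1\cdots y_l,[V])=(y_1\otimes\dots\otimes y_l,[1_\nu V])\qquad(y_k\in\mathbf f_{\nu_k}).\tag{3}
$$
For any finitely generated $V$, put $[V]=\sum_L[V:L]\,[L]$, with coefficients in $\mathbb Z((q))$. This class still satisfies (2) and is multiplicative for $\circ$.

**PBW bases** [Lu, 38.2.3, 41.1.4, 41.1.7]. The convex order determines root vectors $r_\beta\in\mathbf f_\beta$. With $r_\beta^*=(1-q_\beta^2)r_\beta$, the elements
$$
r_\lambda=r_{\lambda_1}\cdots r_{\lambda_l}/[\lambda]^!,\qquad
r^*_\lambda=q^{s_\lambda}r^*_{\lambda_1}\cdots r^*_{\lambda_l}
$$
form dual $\mathcal A$-bases of $\mathbf f_{\mathcal A}$ and $\mathbf f^*_{\mathcal A}$.

To fix one unit $\pm q^n$, we also use that $(\theta,r_\beta^*)=1$ for some product $\theta$ of divided powers of the $\theta_i$. Indeed, $r_\beta^*$ lies in the dual canonical basis [Kim, §4], and every element of that basis has this property, by repeated application of [Lu, 14.3.2].

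**Convexity.** For each $\beta\in R^+$ there is a linear form $\phi_\beta$ on the root lattice that is negative on positive roots $\prec\beta$, zero on $\beta$, and positive on positive roots $\succ\beta$.

To see this, recall that the order comes from a reduced expression for the longest Weyl group element [P]. Thus $\beta=w\alpha_i$ for some $w$ and $i$ such that $w^{-1}$ makes negative exactly the positive roots $\prec\beta$. Take $\phi_\beta(\gamma)$ to be the sum of the coefficients of the $\alpha_j$, $j\ne i$, in $w^{-1}\gamma$.

In particular, every element of $\mathrm{KP}(m\beta)$ other than $(\beta^m)$ has first part $\succ\beta$ and last part $\prec\beta$. So $(\beta^m)$ is the least element of $\mathrm{KP}(m\beta)$.

## 3. The simple modules

The results of this section are essentially McNamara's [M1, §3], and Lemma 3 follows his argument. From now on, "root" means positive root.

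Call an $H_\beta$-module *cuspidal* if it is killed by $1_\mu$ for every $\mu\in\mathrm{KP}(\beta)$ other than $(\beta)$. These are the modules over the quotient $C_\beta$ of $H_\beta$ by the ideal generated by those idempotents. For a sequence $\lambda$ of roots, call an $H_\lambda$-module cuspidal if the action factors through $C_\lambda=\bigotimes_kC_{\lambda_k}$. An idempotent kills a module if and only if it kills every composition factor, so cuspidality can be tested on composition factors.

**Lemma 1.** *Let $V\ne0$ be an $H_\alpha$-module. Among all sequences of roots $\lambda$ with $1_\lambda V\ne0$, take the lexicographically largest. Then $\lambda\in\mathrm{KP}(\alpha)$ and $1_\lambda V$ is cuspidal.*

*Proof.* Such sequences exist, since words are sequences of simple roots. The condition $1_\nu V\neq0$ is preserved by two operations:

- replacing two adjacent entries of $\nu$ by their sum;
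- replacing a given entry $\nu_k$ by a suitable Kostant partition of it.

The first is clear. For the second, choose a simple subquotient $L$ of $1_\nu V$ over the tensor factor $H_{\nu_k}$. Some $(r_\mu,[L])$ is nonzero, and then $1_\mu L\ne0$ by (3).

If $\lambda_k\prec\lambda_{k+1}$, we can therefore replace this pair by some $\mu\in\mathrm{KP}(\lambda_k+\lambda_{k+1})$. If $1_\lambda V$ is not cuspidal in the $k$th factor, we can replace $\lambda_k$ by some Kostant partition $\mu\ne(\lambda_k)$. In both cases, applying $\phi_{\lambda_k}$ shows that $\mu_1\succ\lambda_k$. This contradicts maximality. ∎

**Lemma 2.** *If $V$ is a cuspidal $H_\beta$-module and $1_{(\gamma,\delta)}V\ne0$, then $\gamma$ is a sum of roots $\preceq\beta$ and $\delta$ is a sum of roots $\succeq\beta$.*

*Proof.* The largest sequence in Lemma 1 must be $(\beta)$. Replace $\gamma$ and $\delta$ by suitable Kostant partitions as above. The resulting sequence begins with a root $\preceq\beta$, which proves the claim about $\gamma$. For $\delta$, repeat both arguments reading from the right and reversing $\prec$. ∎

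For $w\in S_\lambda$, let $d_w$ be the sum of $\lambda_j\cdot\lambda_k$ over the pairs $j<k$ with $w(j)>w(k)$. The Poincaré polynomial of the symmetric group gives
$$\sum_{w\in S_\lambda}q^{-d_w}=q^{-s_\lambda}[\lambda]^!.\tag{4}$$

**Lemma 3.** *Let $\lambda,\mu\in\mathrm{KP}(\alpha)$, and let $V=V_1\circ\dots\circ V_l$ with each $V_k$ a cuspidal $H_{\lambda_k}$-module. Then $1_\mu V=0$ unless $\mu\preceq\lambda$. The module $1_\lambda V$ has a filtration, natural in the $V_k$ and beginning with $w=1$, with sections*
$$q^{-d_w}V_{w(1)}\boxtimes\dots\boxtimes V_{w(l)}\qquad(w\in S_\lambda).$$

*Proof.* Suppose $(\gamma_{jk})$ indexes a nonzero Mackey section of $1_\mu V$. By Lemma 2, each $\gamma_{1k}$ is a sum of roots $\preceq\lambda_k\preceq\lambda_1$. Applying $\phi_{\lambda_1}$ to $\mu_1=\sum_k\gamma_{1k}$ gives $\mu_1\preceq\lambda_1$.

If $\mu_1=\lambda_1$, all these roots equal $\lambda_1$. The first row then has a single nonzero entry, and this entry is $\gamma_{1k}=\lambda_k=\lambda_1$. Delete its row and column and repeat.

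Thus either $\mu=\lambda$ and the matrix is given by a permutation in $S_\lambda$, or $\mu$ has the smaller part at the first difference from the left. Starting from the last row gives the condition from the right. ∎

**Proposition 4.** *For each root $\beta$ there is a unique self-dual simple cuspidal module $L(\beta)$, and $[L(\beta)]=r_\beta^*$. The module $\bar\Delta(\lambda)$ has class $r_\lambda^*$ and a simple self-dual head $L(\lambda)$. Its other composition factors are $L(\mu)$ with $\mu\prec\lambda$. The $L(\lambda)$ list the simple modules up to shift, without repetition. With $L_\lambda=L(\lambda_1)\boxtimes\dots\boxtimes L(\lambda_l)$, we have*
$$
[1_\lambda L(\lambda)]=[\lambda]^![L_\lambda],\qquad
1_\mu L(\lambda)=0\ \text{ unless }\mu\preceq\lambda.\tag{5}
$$
*In particular, $L(\beta)\circ L(\beta)$ is simple.*

*Proof.* Let $L$ be a self-dual simple cuspidal $H_\beta$-module. By (3), $(r_\mu,[L])=0$ for $\mu\ne(\beta)$, so $[L]=ur^*_\beta$ with $u\in\mathcal A$. Since $[L]$ belongs to an $\mathcal A$-basis of $\mathbf f^*_{\mathcal A}$, we have $u=\pm q^n$. With $\theta$ as in §2, $u=(\theta,[L])$ is some $\dim_q1_{\mathbf i}L$ divided by quantum factorials. It is therefore bar-invariant and nonnegative at $q=1$, so $u=1$. This proves uniqueness and determines the class.

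Call $\lambda$ *available* if all the $L(\lambda_k)$ exist. For such $\lambda$, Lemma 3 and (4) give $[1_\lambda\bar\Delta(\lambda)]=[\lambda]^![L_\lambda]$, so $1_\lambda\bar\Delta(\lambda)$ has length $|S_\lambda|$. For any composition factor $L$ of $\bar\Delta(\lambda)$, equation (3) gives
$$[1_\lambda L:L_\lambda]=(r_{\lambda_1}\cdots r_{\lambda_l},[L])\in[\lambda]^!\mathcal A.$$
So the length of $1_\lambda L$ is a multiple of $|S_\lambda|$. Hence exactly one composition factor of $\bar\Delta(\lambda)$, counted with multiplicity, is not killed by $1_\lambda$.

Since $1_\lambda\bar\Delta(\lambda)$ generates $\bar\Delta(\lambda)$, that factor is the whole head. Call it $L(\lambda)$. It satisfies (5), by the above and Lemma 3. It is self-dual because $\dim_q1_\lambda L(\lambda)$ is nonzero and bar-invariant.

Now let $L$ be any simple $H_\alpha$-module, and choose $\lambda$ by Lemma 1. A simple submodule of $1_\lambda L$ is an outer tensor product of simple cuspidal modules. So $\lambda$ is available, and by adjunction $L$ is a shift of $L(\lambda)$. By categorification there are $|\mathrm{KP}(\alpha)|$ simple modules up to shift. Therefore every $\lambda$ is available and the $L(\lambda)$ are distinct.

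If $L(\mu)$ occurs in $\bar\Delta(\lambda)$, then $1_\mu\bar\Delta(\lambda)\ne0$, so $\mu\preceq\lambda$. The final assertion follows because $(\beta,\beta)$ is the least element of $\mathrm{KP}(2\beta)$. ∎

## 4. Root modules and the Leibniz rule

### 4.1. Products of root modules

The root module $\Delta(\beta)$ is the largest cuspidal quotient of $P(\beta)$, so it is the projective cover of $L(\beta)$ over $C_\beta$. This is the point of view of [M2] and [KM]. Put
$$
\Delta_\lambda=\Delta(\lambda_1)\boxtimes\dots\boxtimes\Delta(\lambda_l),\qquad
M(\lambda)=\Delta(\lambda_1)\circ\dots\circ\Delta(\lambda_l).
$$
Then $\Delta_\lambda$ is the projective cover of $L_\lambda$ over $C_\lambda$. Let $\mathcal O_\lambda$ be the category of $H$-modules with no composition factor $L(\mu)$ such that $\mu\succ\lambda$.

**Lemma 5.** *The module $M(\lambda)$ is projective in $\mathcal O_\lambda$, and $M(\lambda)\cong[\lambda]^!\Delta(\lambda)$. Consequently $\Delta(\lambda)$ is the projective cover of $L(\lambda)$ in $\mathcal O_\lambda$, and*
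$$\dim_q\operatorname{Hom}(\Delta(\lambda),V)=[V:L(\lambda)]\qquad(V\in\mathcal O_\lambda).\tag{6}$$

*Proof.* By Lemma 3 and (5), every composition factor $L(\mu)$ of $M(\lambda)$ has $\mu\preceq\lambda$. For $V\in\mathcal O_\lambda$, the module $1_\lambda V$ is cuspidal by (5). Hence the functor
$$\operatorname{Hom}_H(M(\lambda),V)=\operatorname{Hom}_{H_\lambda}(\Delta_\lambda,1_\lambda V)$$
is exact on $\mathcal O_\lambda$. Evaluating it on simple modules and using (5), we see that $M(\lambda)$ has head $[\lambda]^!L(\lambda)$.

Thus $M(\lambda)$ and $[\lambda]^!\Delta(\lambda)$ are projective covers of the same module in the category of modules whose composition factors are all indexed by partitions $\preceq\lambda$. They are therefore isomorphic. ∎

Consider the algebras
$$
A=\operatorname{End}\Delta_\lambda=\bigotimes_k\operatorname{End}\Delta(\lambda_k),\qquad
E=\operatorname{End}M(\lambda)=\operatorname{Hom}_{H_\lambda}(\Delta_\lambda,1_\lambda M(\lambda)).
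$$
Induction embeds $A$ in $E$, and $S_\lambda$ acts on $A$ by permuting tensor factors. The functor $\operatorname{Hom}(\Delta_\lambda,-)$ is exact on cuspidal modules. Applying it to the filtration in Lemma 3 gives the following.

> **(∗)** $E$ has a filtration by $A$-bimodules, beginning with $A$, with one section for each $w\in S_\lambda$. That section is a free right $A$-module on one generator $t_w$ of degree $-d_w$, and $t_wa=w(a)t_w$ for $a\in A$.

Here $t_w$ is the identity map of $\Delta_\lambda$, regarded as a map to the section indexed by $w$. The right action of $A$ is precomposition. By naturality, the left action preserves the filtration and acts on that section with its tensor factors permuted. This gives the stated relation.

### 4.2. The key lemma

**Lemma 6.** *Let $B$ be a graded $\Bbbk$-algebra that is bounded below. Let $\varepsilon:B\to\Bbbk$ be a graded algebra homomorphism such that every $u\in B_0$ with $\varepsilon(u)\ne0$ is a unit. Let $\sigma$ be the flip of $B\otimes B$. Suppose that $\partial:B\otimes B\to B\otimes B$ is a linear map of degree $-D<0$ satisfying*
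$$\partial(aa')=\partial(a)a'+\sigma(a)\partial(a'),\qquad(\varepsilon\otimes\varepsilon)\partial\ne0.$$
*Then $B$ is a polynomial ring $\Bbbk[z]$ with $\deg z=D$.*

The algebra $B$ is not assumed to be commutative or nonnegatively graded.

*Proof.* Write $b_1=b\otimes1$ and $b_2=1\otimes b$. By the Leibniz rule, $(\varepsilon\otimes\varepsilon)\partial$ cannot vanish on both $B\otimes1$ and $1\otimes B$. The map $\sigma\partial\sigma$ satisfies the same hypotheses as $\partial$. So we may assume that $(\varepsilon\otimes\varepsilon)\partial(z_1)=1$ for some homogeneous $z\in B$. Then $\deg z=D$, so $\varepsilon(z)=0$.

Let $\pi=\varepsilon\otimes\mathrm{id}:B\otimes B\to B$. The element $u=\pi\partial(z_1)$ has degree zero and $\varepsilon(u)=1$, so it is a unit.

For $b\in\ker\varepsilon$, apply $\partial$ to the identity $z_1b_2=b_2z_1$:
$$\partial(z_1)b_2+z_2\,\partial(b_2)=\partial(b_2)z_1+b_1\,\partial(z_1).$$
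The homomorphism $\pi$ kills the right-hand side, leaving
$$ub=-z\,\pi\partial(b_2).$$
Hence $\ker\varepsilon=u\ker\varepsilon\subseteq zB$, so $B=\Bbbk+zB$. Since $B$ is bounded below and $D>0$, iterating shows that the powers of $z$ span $B$.

Finally,
$$\pi\partial(z_1^{n+1})=\pi\bigl(\partial(z_1^n)z_1+z_2^n\,\partial(z_1)\bigr)=z^nu.$$
So $z^{n+1}=0$ implies $z^n=0$, and $z$ is not nilpotent. Its powers have distinct degrees and therefore form a basis. ∎

### 4.3. Proof of (a) and (b)

Write $\Delta=\Delta(\beta)$, $L=L(\beta)$, $B=\operatorname{End}\Delta$ and $D=\beta\cdot\beta$. The algebra $B$ is bounded below, since $\Delta$ is finitely generated and bounded below. Let $\varepsilon:B\to\operatorname{End}L=\Bbbk$ be the action on the head. If $u\in B_0$ and $\varepsilon(u)\ne0$, then $u$ is surjective. It is then bijective, because the graded pieces of $\Delta$ are finite-dimensional.

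Take $\lambda=(\beta,\beta)$, so that $M(\lambda)=\Delta\circ\Delta$ and $A=B\otimes B$. Write $\varepsilon$ also for $\varepsilon\otimes\varepsilon$. In (∗), lift the generator of $E/A$ to an element $\tau\in E$ of degree $-D$. Then
$$E=A\oplus\tau A,\qquad\partial(a):=\tau a-\sigma(a)\tau\in A\quad(a\in A).$$
Expanding the definition shows that $\partial$ satisfies the Leibniz rule of Lemma 6. It remains to prove that $\varepsilon\partial\neq0$.

Consider the right $E$-module $W=\operatorname{Hom}(\Delta\circ\Delta,L\circ L)$. By adjunction and Lemma 3,
$$\dim_qW=1+q^{-D}.$$
Every nonzero homogeneous $f\in W$ is surjective, because $L\circ L$ is simple. Since $\Delta\circ\Delta$ is projective in $\mathcal O_\lambda$, it follows that $W=fE$.

Let $p\in W$ be induced by the projection $\Delta\to L$, so that $pa=\varepsilon(a)p$ for $a\in A$. Then $W=pE=\Bbbk p+\Bbbk p\tau$, so $p$ and $p\tau$ form a basis of $W$. Also $p\tau^2=0$, since it has degree $-2D$. Taking $f=p\tau$ gives $W=p\tau A$. Thus, for some $a\in A$,
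$$p=p\tau a=\varepsilon(a)\,p\tau+\varepsilon(\partial a)\,p.$$
Hence $\varepsilon(\partial a)=1$, and Lemma 6 gives $B=\Bbbk[z]$ with $\deg z=D$.

On cuspidal modules, $\operatorname{Hom}(\Delta,-)$ is exact and computes the multiplicity of $L$. It sends the endomorphism $z$ of $\Delta$ to multiplication by $z$ on $\Bbbk[z]$. So $z$ is injective on $\Delta$ with cokernel $L$. This proves (a).

It follows that $[\Delta(\beta)]=r_\beta^*/(1-q_\beta^2)=r_\beta$. Together with Lemma 5, this proves (b). ∎

## 5. Standard filtrations and Ext vanishing

Since $\bar\nabla(\mu)$ is the dual of an induced module, tensor–Hom adjunction gives
$$
\operatorname{Ext}^d_H(V,\bar\nabla(\mu))\cong\operatorname{Ext}^d_{H_\mu}(1_\mu V,q^{-s_\mu}L_\mu)\tag{7}
$$
for $d=0$. The formula holds for all $d$ because restriction is exact and preserves projectives.

**Proof of (c).** List $\mathrm{KP}(\alpha)$ as $\mu^1,\dots,\mu^t$, so that $\mu^i\succ\mu^j$ implies $i<j$. For a projective module $P$, define
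$$
P_j=\sum_{i\le j}H1_{\mu^i}P,\qquad
c_\mu(P)=\overline{\dim_q\operatorname{Hom}(P,\bar\nabla(\mu))}\in\mathbb N[q^{\pm1}].
$$
Then $P_0=0$, and $P_t=P$ by Lemma 1.

Fix $j$, and put $\mu=\mu^j$, $V=P/P_{j-1}$ and $X=P_j/P_{j-1}$. The module $V$ is killed by every $1_\nu$ with $\nu\succ\mu$, so it lies in $\mathcal O_\mu$. Its submodule $X$ is generated by $1_\mu X=1_\mu V$. By (5), the head of $X$ is therefore a sum of shifts of $L(\mu)$. Moreover,
$$
\operatorname{Hom}(X,L(\mu))\subseteq\operatorname{Hom}(X,\bar\nabla(\mu))
\cong\operatorname{Hom}(V,\bar\nabla(\mu))\subseteq\operatorname{Hom}(P,\bar\nabla(\mu)),
$$
where the isomorphism comes from (7). So the multiplicity of $L(\mu)$ in the head of $X$ is at most $c_\mu(P)$. Lemma 5 now gives a surjection
$$c_\mu(P)\,\Delta(\mu)\twoheadrightarrow P_j/P_{j-1}.\tag{8}$$
Summing over $j$, we obtain the coefficientwise inequality
$$\dim_qP\le\sum_\mu c_\mu(P)\dim_q\Delta(\mu).\tag{9}$$
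Equality holds if and only if all the maps (8) are isomorphisms.

For $P=H$ we have $c_\mu(H)=\dim_q\bar\Delta(\mu)$. Let $\Theta=\sum_{\mathbf i}\theta_{\mathbf i}$, summed over the words of weight $\alpha$. By (2), the duality of the PBW bases, and (b),
$$
\dim_qH=(\Theta,\Theta)=\sum_\mu(\Theta,r_\mu^*)(\Theta,r_\mu)
=\sum_\mu\dim_q\bar\Delta(\mu)\,\dim_q\Delta(\mu).
$$
So (9) is an equality for $H$. Both sides of (9) are additive in $P$ and commute with shifts. Hence it is an equality for every summand of $H$, and so for every $P(\lambda)$.

Finally, since $L(\lambda)$ is self-dual,
$$c_\mu(P(\lambda))=\overline{[\bar\nabla(\mu):L(\lambda)]}=[\bar\Delta(\mu):L(\lambda)].$$
This proves (c). ∎

**Proof of (d).** The last multiplicity is $1$ for $\mu=\lambda$, and it vanishes unless $\mu\succeq\lambda$. The filtration just constructed therefore gives an exact sequence
$$0\to K\to P(\lambda)\to\Delta(\lambda)\to0,\tag{10}$$
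where $K$ has a finite filtration by shifts of modules $\Delta(\mu)$ with $\mu\succ\lambda$.

We use downward induction on $\lambda$. Let $V\in\mathcal O_\lambda$. For $\mu\succ\lambda$ we have $V\in\mathcal O_\mu$ and $[V:L(\mu)]=0$. By (6) and induction, $\operatorname{Ext}^d(\Delta(\mu),V)=0$ for all $d\ge0$. Thus $\operatorname{Ext}^d(K,V)=0$ for all $d\geq0$, and (10) gives (d). ∎

**Proof of (e).** If $\mu\succ\lambda$, then $1_\mu\Delta(\lambda)=0$ by (5), so all the Ext groups vanish by (7). Otherwise $\bar\nabla(\mu)\in\mathcal O_\lambda$. The higher Ext groups then vanish by (d), and (6) gives
$$\dim_q\operatorname{Hom}(\Delta(\lambda),\bar\nabla(\mu))=[\bar\nabla(\mu):L(\lambda)]=\delta_{\lambda\mu}.$$
This proves (e), and completes the proof of the main theorem of [BKM]. ∎

## 6. Endomorphism rings and global dimension

**Proof of (f).** Use the notation of (∗). By (a), $A=\Bbbk[z_1,\dots,z_l]$, and $\Delta_\lambda$ is free of finite rank over $A$. So is $M(\lambda)$, since $H1_\lambda$ is finitely generated projective over $H_\lambda$ and graded projective $A$-modules are free. Hence $M(\lambda)$ is free of finite rank over the polynomial ring $\Lambda=A^{S_\lambda}$.

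We claim that $\Lambda$ is central in $E$. For $f\in\Lambda$, the map $e\mapsto fe-ef$ is an $A$-bimodule endomorphism of $E$. It preserves the filtration (∗) and induces zero on each section. There are no nonzero bimodule maps between different sections, because $A$ is a domain on which $S_\lambda$ acts faithfully. Induction along the filtration shows that the map is zero.

Thus $\Lambda$ preserves every direct summand of $M(\lambda)$. In particular it acts on $\Delta(\lambda)$, which is then free of finite rank over $\Lambda$. So $\Lambda\subseteq\operatorname{End}\Delta(\lambda)$. The definitions of the PBW bases give
$$
r_\lambda=r^*_\lambda\prod_\beta\prod_{m=1}^{m_\beta}(1-q_\beta^{2m})^{-1}=(\dim_q\Lambda)\,r_\lambda^*.
$$
By (6), $\dim_q\operatorname{End}\Delta(\lambda)=[\Delta(\lambda):L(\lambda)]=\dim_q\Lambda$. Hence $\operatorname{End}\Delta(\lambda)=\Lambda$.

By (6) again, $\operatorname{Hom}(\Delta(\lambda),\bar\Delta(\lambda))$ is one-dimensional, spanned by a surjection of degree zero. This surjection kills $\Lambda_{>0}\Delta(\lambda)$ for degree reasons. Both $\Delta(\lambda)/\Lambda_{>0}\Delta(\lambda)$ and $\bar\Delta(\lambda)$ have class $r_\lambda^*$, so they are isomorphic. ∎

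For (g) only, we use one further standard fact. For finite-dimensional $U$ and $V$, the dual $(U\circ V)^\circledast$ is a shift of $V^\circledast\circ U^\circledast$ [LV, Theorem 2.2].

**Proof of (g).** By (10) and downward induction, every $\Delta(\lambda)$ has finite projective dimension. By (a), so does every $L(\beta)$. Inducing tensor products of resolutions gives the same for $\bar\Delta(\lambda)$. Upward induction on $\lambda$ then gives it for $L(\lambda)$. The global dimension $g$ is the maximum of the projective dimensions of the simple modules, by the usual argument with minimal resolutions. So $g$ is finite.

Let $n$ be the height of $\alpha$. Choose a self-dual simple module $L$ of projective dimension $g$, and a word $\mathbf i$ with $1_{\mathbf i}L\ne0$. The subalgebra $H_{(\alpha_{i_1},\dots,\alpha_{i_n})}$ is a polynomial ring in $n$ variables. Applying $1_{\mathbf i}$ to a projective resolution of $L$ gives a free resolution of a nonzero finite-dimensional module over this ring. Hence $g\ge n$.

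Conversely, a vector of top degree in $1_{\mathbf i}L$ makes $L$ a quotient of a shift of $L(\alpha_{i_1})\circ\dots\circ L(\alpha_{i_n})$. Dualizing, $L$ embeds in a shift $U$ of the reversed product. Inducing a Koszul resolution shows that $U$ has projective dimension at most $n$. Since $\operatorname{Ext}^{g+1}(U/L,-)=0$, the map $\operatorname{Ext}^g(U,-)\to\operatorname{Ext}^g(L,-)$ is surjective. Hence $g\le n$. ∎

**Remark.** Applying $\operatorname{Hom}(-,L(\beta))$ to the sequence in (a) and using (d) gives the formulas (1), from which [BKM] starts.

The explicit construction of standard modules in [BKM, §3] is also recovered. By (a), cuspidal $H_\beta$-modules are equivalent to graded $\Bbbk[z]$-modules. So the indecomposable iterated self-extensions of $L(\beta)$ are, up to shift, the modules $\Delta(\beta)/z^n\Delta(\beta)$, whose graded inverse limit is $\Delta(\beta)$. For $\lambda=(\gamma_1^{m_1},\dots,\gamma_s^{m_s})$ with $\gamma_1\succ\dots\succ\gamma_s$, part (b) and the Krull–Schmidt theorem give
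$$\Delta(\lambda)\cong\Delta(\gamma_1^{m_1})\circ\dots\circ\Delta(\gamma_s^{m_s}).$$
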